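\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calT}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}

\title{Treewidth, straightening, and the geometry of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
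Maria and Purcell bounded the treewidth of a closed hyperbolic 3-manifold by a multiple of its volume, and Husz\'ar did the same for pathwidth. We replace these bounds by estimates that are sharp for every manifold. To a compact orientable 3-manifold with empty or toroidal boundary we associate a graph, built from its JSJ tori and from nets in the thick parts of its hyperbolic pieces. We prove that the treewidth and pathwidth of the manifold agree with those of the graph, up to a universal factor. It follows that treewidth can grow linearly with volume, or at any slower rate. We also show that a map of nonzero degree between closed 3-manifolds raises treewidth by at most a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

Many hard problems about 3-manifolds become tractable when the input triangulation is thin, in the sense that its dual graph has small treewidth; see for example~\cite{BD}. The \emph{treewidth} $\tw(M)$ of a 3-manifold $M$ is the least treewidth of any of its triangulations, and its \emph{pathwidth} $\pw(M)$ is defined in the same way. These are minima over an infinite set, and they are difficult to estimate. This paper shows how to read them off from the geometry of $M$, up to a constant factor.

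The first link with geometry is due to Maria and Purcell~\cite{MP}, who proved that $\tw(M)\leq c\vol(M)$ for closed hyperbolic $M$. Husz\'ar~\cite{Huszar} strengthened this to $\pw(M)\leq c\vol(M)$. These bounds can be far from the truth, for Maria and Purcell also found manifolds of bounded treewidth and arbitrarily large volume. They asked for a family in which the two grow proportionally.

Lower bounds have required extra hypotheses. Husz\'ar, Spreer, and Wagner~\cite{HSW} bound treewidth below by Heegaard genus when $M$ is irreducible and non-Haken, and in that case the two are comparable~\cite{HS19}. Husz\'ar and Spreer~\cite{HS23} bound it below by the treewidth of the dual graph of the JSJ decomposition, provided the torus gluings are sufficiently complicated.

We give matching upper and lower bounds with no such hypotheses. They are stated in terms of the \emph{geometric graph} $\G(M)$ of Definition~\ref{Def:Graph}. If $M$ is hyperbolic, its nodes form a net in the thick part of $M$, and nearby nodes are joined by arcs. In general, we take this graph for each hyperbolic piece, a single node for each Seifert fibred piece, and an arc for each JSJ torus. Throughout the paper, $w$ stands either for $\tw+1$ or for $\pw+1$, and every statement holds with both readings.

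\begin{theorem}\label{Thm:Main}
There is a universal constant $c$ such that every compact, connected, orientable 3-manifold $M$ with empty or toroidal boundary satisfies
\[
c^{-1}\, w(\G(M)) \leq w(M) \leq c\, w(\G(M)).
\]
\end{theorem}

When $M$ is hyperbolic, $\G(M)$ has $O(\vol(M))$ nodes. Bounding its width by its number of nodes recovers the theorems of Maria--Purcell and Husz\'ar. Theorem~\ref{Thm:Main} says exactly when that estimate can be improved, and by how much. Every possible behaviour occurs, already among the covers of one manifold.

\begin{theorem}\label{Thm:Realise}
There are a closed hyperbolic 3-manifold $M_0$ and a constant $c$ with the following property. For each connected simple graph $\Gamma$ with $n$ nodes and maximal degree at most three, some $n$-fold cover $M_\Gamma$ of $M_0$ satisfies
\[
c^{-1}\,w(\Gamma)\leq w(M_\Gamma)\leq c\,w(\Gamma).
\]
\end{theorem}

Taking $\Gamma$ to be an expander answers the question of Maria and Purcell.

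For a general manifold, let $\vol(M)$ be the total volume of the hyperbolic pieces, and let $\J(M)$ be the union of the dual graphs of the JSJ decompositions of the prime summands. The next result extends the volume bound to this setting. It also removes the hypothesis on gluings from the theorem of~\cite{HS23}, at the cost of a larger constant.

\begin{corollary}\label{Cor:JSJ}
There is a universal constant $c$ such that, for $M$ as in Theorem~\ref{Thm:Main},
\[
c^{-1}\,w(\J(M))\leq w(M)\leq c\,\bigl(w(\J(M))+\vol(M)\bigr).
\]
\end{corollary}

Our lower bound is homotopy theoretic, and so it gives more.

\begin{corollary}\label{Cor:Degree}
There is a universal constant $c$ such that $w(M)\leq c\,w(N)$ whenever there is a map $N\to M$ of nonzero degree between closed, connected, orientable 3-manifolds.
\end{corollary}

We have not tried to optimise the constants. We do not treat non-orientable manifolds, or boundary components of higher genus.

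\subsection{Straightening, degree, and graph searching}

The main work is the lower bound. We homotope an arbitrary triangulation so that each triangle has bounded area in the hyperbolic pieces, and is one-dimensional in all but boundedly many Seifert pieces. A set of tetrahedra with $k$ boundary faces then covers $M$ with a local degree that is constant on the components of $\G(M)$, once $O(k)$ nodes are deleted. Local degree is additive, and this turns a thin triangulation into a strategy for searching $\G(M)$.

Several ingredients come from elsewhere. Straightening of simplices is due to Gromov and Thurston~\cite{Thurston}, and Gromov and Guth~\cite{GG} combined it with isoperimetric inequalities to show that certain hyperbolic manifolds behave like expanders. The closest geometric precedent is the work of Hoffoss and Maher~\cite{HM1,HM2}. They compare widths of generalised Heegaard splittings of a closed hyperbolic manifold with areas of fibres of maps to lines and to graphs, and they discretise a surface by asking which side holds most of a small ball. We do the same for local degree. Their target graphs may have cycles, so their graph invariant is not treewidth. Our paths through Seifert pieces resemble the special paths of Sisto~\cite{Sisto}. The upper bound follows~\cite{MP} in using the triangulation of Kobayashi and Rieck~\cite{KR} and layered triangulations~\cite{JR}. The treatment of Seifert pieces is modelled on the graph expansions of Markov and Shi~\cite{MS}.

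\subsection{Outline}
Section~\ref{Sec:Width} collects facts about width and defines $\G(M)$. The upper bound of Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Upper}. We straighten triangulations in Section~\ref{Sec:Straight}, and deduce the lower bound and the two corollaries in Section~\ref{Sec:Lower}. Section~\ref{Sec:Volume} contains the proof of Theorem~\ref{Thm:Realise}, and an explicit lower bound in terms of the Cheeger constant.

\section{Triangulations, width, and the geometric graph}\label{Sec:Width}

In this section we set up the combinatorial and geometric language. Triangulations are generalised triangulations: tetrahedra with faces glued in pairs. The dual graph has a node for each tetrahedron and an arc for each gluing. As in~\cite{MP}, the words \emph{node} and \emph{arc} refer to graphs, which may have loops and multiple arcs. All 3-manifolds are orientable, and a quantity is \emph{bounded} if it is at most a universal constant.

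\subsection{Width}

\begin{definition}
A \emph{tree decomposition} of a graph $\Gamma$ consists of a tree $T$ and a nonempty subtree $T_v$ for each node $v$ of $\Gamma$, such that adjacent nodes have intersecting subtrees. Its \emph{load} is the largest number of subtrees through one node of $T$. The least possible load is $\tw(\Gamma)+1$. The least possible load with $T$ a path is $\pw(\Gamma)+1$.
\end{definition}

We may replace a node of $T$ by a path of copies, all lying in the same subtrees, without changing the load. Hence we may assume that $T$ has maximal degree at most three, and that nodes of $T$ selected for different purposes are distinct. All our constructions keep $T$ a path if it starts as one, so they apply to both readings of $w$.

\begin{lemma}\label{Lem:Model}
Suppose each node $x$ of a graph $\Gamma'$ is assigned a nonempty connected set $Y_x$ of nodes of $\Gamma$. Suppose that the sets of adjacent nodes intersect or are joined by an arc, and that each node of $\Gamma$ lies in at most $K$ of the sets. Then $w(\Gamma')\leq K\,w(\Gamma)$.
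\end{lemma}

\begin{proof}
Use the subtrees $T_x=\bigcup_{v\in Y_x}T_v$.
\end{proof}

\begin{lemma}\label{Lem:Insert}
Let $\Gamma'$ be an induced subgraph of $\Gamma$, with a decomposition of load $\ell$. Suppose that each component $Y$ of $\Gamma-\Gamma'$ has $\pw(Y)+1\leq p$, and that the subtrees of the neighbours of $Y$ have a common node $\tau_Y$. Then the decomposition extends to one of $\Gamma$ with load at most $\ell+p$.
\end{lemma}

\begin{proof}
Take the nodes $\tau_Y$ to be distinct. Replace each by a path of copies, and lay a path decomposition of $Y$ along it.
\end{proof}

For a set $A$ of tetrahedra in a triangulation of a closed manifold, let $\bdy A$ be the set of triangles with exactly one side in $A$. The next lemma is a form of one of Bienstock's inequalities~\cite{Bienstock}.

\begin{lemma}\label{Lem:Split}
Let $\calT$ be a triangulation of a closed 3-manifold, with dual graph $\Gamma$. The set of all tetrahedra can be split recursively in two, down to single tetrahedra, so that every set $A$ that arises has $|\bdy A|\leq 4w(\Gamma)$. In the case of pathwidth, each step splits off a single tetrahedron.
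\end{lemma}

\begin{proof}
Take an optimal decomposition, root $T$ at a leaf, and select distinct nodes $\tau_\Delta\in T_\Delta$. For a node $\tau$ of $T$, let $A_\tau$ consist of those $\Delta$ with $\tau_\Delta$ at or below $\tau$, and let $A'_\tau$ consist of those with $\tau_\Delta$ strictly below $\tau$. Split $A_\tau$ into $A'_\tau$ and at most one tetrahedron, and split $A'_\tau$ among the children of $\tau$, ignoring empty sets. If an arc $\Delta\Delta'$ leaves $A_\tau$ or $A'_\tau$, then the connected set $T_\Delta\cup T_{\Delta'}$ contains $\tau$. At most $w(\Gamma)$ subtrees contain $\tau$, and each tetrahedron has four faces.
\end{proof}

In the \emph{cops and robber game} on $\Gamma$, cops are placed on nodes and removed from nodes. The robber stands on a free node. During each move he may run along any path that avoids the cops who stay in place. He is caught when he cannot end the move on a free node.

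\begin{theorem}[\cite{ST}, \cite{BRST}]\label{Thm:Search}
If $k$ cops can catch a robber whom they can see, then $\tw(\Gamma)+1\leq k$. If they can catch a robber whom they cannot see, then $\pw(\Gamma)+1\leq k$.
\end{theorem}

\subsection{The geometric graph}

Fix $\mu>0$ strictly smaller than a 3-dimensional Margulis constant, and put $\eps=\mu/100$. Let $H$ be a complete hyperbolic 3-manifold of finite volume. Its thick part $H^{\geq\mu}$, where the injectivity radius is at least $\mu/2$, is connected. The complement consists of tubes and cusps with disjoint closures. We write a cusp as $C=\bdy C\times(0,\infty)$ with metric $e^{-2s}g+ds^2$. Here $(\bdy C,g)$ is a flat torus with no closed geodesic shorter than $\mu$.

A \emph{net graph} of $H$ has as its nodes a maximal $\eps$-separated subset of $H^{\geq\mu}$, with an arc between nodes at distance at most $6\eps$. It is connected. For each node $v$, the ball $B_v=B(v,10\eps)$ is embedded. The balls $B(v,\eps/2)$ are disjoint, so there are $O(\vol(H))$ nodes, the degrees are bounded, and each point of $H$ lies in a bounded number of the $B_v$. For each cusp $C$, choose a node $v_C$ within distance $\eps$ of $\bdy C$.

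Let $M$ be compact with empty or toroidal boundary. By geometrisation, the JSJ tori cut each prime summand of $M$ into pieces that are Seifert fibred or have hyperbolic interior of finite volume; see~\cite{AFW}.

\begin{definition}\label{Def:Graph}
The \emph{geometric graph} $\G(M)$ is the disjoint union of a net graph for each hyperbolic piece and a node for each Seifert piece, with one further arc for each JSJ torus. On a side of the torus lying in a Seifert piece, this arc ends at the node of that piece. On a side corresponding to a cusp $C$, it ends at $v_C$.
\end{definition}

Our results hold for any choice of the nets and of the nodes $v_C$. The components of $\G(M)$ correspond to the prime summands, where $S^3$ counts as a Seifert piece. Thus $w(\G(M))$ is the maximum of $w(\G(M'))$ over the summands $M'$.

\section{Triangulating along the geometric graph}\label{Sec:Upper}

In this section we build a triangulation whose width is at most a multiple of that of $\G(M)$. The number of tori to be glued or filled is not bounded, so we must keep track of where each gluing sits in the tree decomposition.

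\subsection{Hyperbolic pieces}

Let $H$ be as above, and let $X$ be the closed $\eps$-neighbourhood of $H^{\geq\mu}$. We use the following result, which is also reviewed in \cite[Section~4]{MP}.

\begin{theorem}[Kobayashi--Rieck {\cite[Propositions~1.2 and~1.4]{KR}}]\label{Thm:KR}
The manifold $X$ is obtained from $H$ by truncating cusps and drilling out geodesics. There are universal constants $0<D\leq\eps$ and $K_0$ such that the injectivity radius of $H$ is at least $D$ on $X$, and the following holds. There are a maximal $D$-separated set $\{x_i\}\subset X$, with Voronoi cells $V_i$, and a triangulation of $X$ in which each $V_i\cap X$ is a union of at most $K_0$ tetrahedra.
\end{theorem}

\begin{lemma}\label{Lem:Hyperbolic}
The manifold $X$ has a triangulation with one vertex on each boundary torus, together with sets $Y_\Delta$ of nodes of the net graph that satisfy the hypotheses of Lemma~\ref{Lem:Model} with bounded $K$. All tetrahedra with a face on a boundary torus $F$ are assigned the same set $Y_F$, and $v_C\in Y_F$ if $F$ comes from the cusp $C$.
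\end{lemma}

\begin{proof}
Subdivide the triangulation of Theorem~\ref{Thm:KR} barycentrically twice, to make it simplicial. For a tetrahedron $\Delta\subset V_i$, let $n(\Delta)$ be a node within $2\eps$ of $x_i$, and put $Y_\Delta=\{n(\Delta)\}$. All of $\Delta$ lies within $3\eps$ of $n(\Delta)$, so tetrahedra that meet have equal or adjacent nodes. By packing, each node is used a bounded number of times.

For a boundary torus $F$, let $Y_F$ consist of the nodes $n(\Delta)$ with $\Delta\cap F\neq\emptyset$, together with $v_C$ if $F$ lies in a cusp $C$. In the latter case some point of $F$ is within $2\eps$ of $v_C$, so $v_C$ is within $5\eps$ of one of these $n(\Delta)$. Hence $Y_F$ is connected, and each node lies in a bounded number of the sets $Y_F$.

We now attach a collar $F\times[0,1]$ along $F\times\{0\}$. Choose a subgraph $\theta$ of the 1-skeleton of $F$, with no vertex of degree one, whose complement is an open disc. As $\chi(\theta)=-1$, it is a subdivision of a graph with at most three edges, which we call \emph{branches}. On $F\times\{1\}$, regard each branch as a single edge and cone the disc from its centre, obtaining at most six triangles. For each branch $b$, the rectangle $b\times[0,1]$ is a polygon whose bottom side is subdivided by the edges of $F$. Cone it from its centre. The rest of the collar is a 3-cell with triangulated boundary, and we cone this from its centre too.

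Each new tetrahedron has a base triangle on the boundary of the 3-cell. Call it \emph{ordinary} if its base meets $F\times\{0\}$ in a triangle or an edge, which we call its \emph{foot}. At most $6+2\cdot3\cdot3$ tetrahedra are not ordinary. Each edge of an ordinary base has an endpoint on its foot, so ordinary tetrahedra that share a face have feet that meet. Each triangle or edge of $F$ is the foot of at most two tetrahedra.

Only finitely many triangulations arise on $F\times\{1\}$. For each, fix a triangulation of $T^2\times I$ that has it at one end and a one-vertex torus at the other, and attach this. Assign to an ordinary tetrahedron the set $\{n(\Delta)\}$, where $\Delta\subset X$ contains its foot. Assign $Y_F$ to the boundedly many other new tetrahedra. These sets have the required properties.
\end{proof}

\subsection{Seifert pieces and gluings}

Let $R$ be the product of a pair of pants with a circle. A \emph{cap} is a solid torus, the product of a one-holed torus with a circle, or the orientable circle bundle over a M\"obius band. Fix triangulations of these four manifolds with one vertex on each boundary torus.

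Let $P$ be a Seifert piece. From its base orbifold remove a disc about each cone point, three further discs, and enough one-holed tori and M\"obius bands to leave a planar surface. Over this surface $P$ is a product. A planar surface can be cut into a row of pairs of pants, with its boundary circles in any prescribed order. Thus $P$ is assembled from caps and a row $R_1,\dots,R_m$ of copies of $R$, each glued to the next. We use two of the further discs to cap the two ends of the row. Each $R_j$ then has one remaining boundary torus $h_j$, its \emph{opening}, which is either capped or a component of $\bdy P$. \emph{The openings may be arranged in any order.}

Any two one-vertex triangulations of a torus are related, up to isotopy, by diagonal flips, and a flip is realised by layering a tetrahedron onto the torus~\cite{JR}. So any gluing of two one-vertex boundary tori is realised by inserting a chain of tetrahedra, possibly empty, each glued only to its predecessor and successor. The dual graph of this chain is a path with doubled arcs.

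\begin{theorem}\label{Thm:Upper}
For $M$ as in Theorem~\ref{Thm:Main}, we have $w(M)\leq c\,w(\G(M))$ with $c$ universal.
\end{theorem}

\begin{proof}
Suppose first that $M$ is prime. Take an optimal decomposition $(T,\{T_v\})$ of $\G(M)$, with $T$ of maximal degree at most three. For each JSJ torus $e$, select a node $\tau_e$ common to the subtrees of the two ends of its arc. For an opening $h$ of a Seifert piece $v$, put $\tau_h=\tau_e$ if $h$ is a side of $e$, and otherwise select any $\tau_h\in T_v$. We take the selected nodes to be distinct, so at most two openings have the same $\tau_h$.

Triangulate the manifolds $X$ by Lemma~\ref{Lem:Hyperbolic}, and give a tetrahedron $\Delta$ the subtree $\bigcup_{v\in Y_\Delta}T_v$.

For a Seifert piece $v$, walk around $T_v$, traversing each arc twice. Order the openings $h_1,\dots,h_m$ by the time at which the walk first reaches $\tau_h$, and build the row in this order. Give each tetrahedron of $R_j$ the path from $\tau_{h_j}$ to $\tau_{h_{j+1}}$, where $h_{m+1}=h_m$. This path lies in the corresponding stretch of the walk. The walk visits each node at most four times, and each visit belongs to at most three stretches. So each node of $T_v$ lies on a bounded number of these paths. The total load so far is therefore $O(w(\G(M)))$.

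To obtain $M$, we glue these triangulations to each other, to caps, and to solid tori that fill the drilled geodesics. Insert a layered chain at each gluing. For every gluing, the tetrahedra already placed that have a face on the torus have subtrees with a common node. Across a JSJ torus $e$ this node is $\tau_e$. Between $R_j$ and $R_{j+1}$ it is $\tau_{h_{j+1}}$. Next to a cap or a filling, all these tetrahedra have the same subtree. A chain, together with its cap if it has one, has bounded pathwidth. Lemma~\ref{Lem:Insert} completes the prime case.

In general, triangulate the summands $M_1,\dots,M_r$ in this way, with trees $T_1,\dots,T_r$. In each $M_i$, subdivide the interior of one tetrahedron in a fixed manner, so that it contains two disjoint embedded tetrahedra away from its boundary. Form the connected sum in a row by removing such tetrahedra and gluing the resulting spheres. Join each $T_i$ to $T_{i+1}$ by an arc, end to end if they are paths. Give the new tetrahedra of $M_i$ the subtree spanned by $T_i$ and $T_{i+1}$, where $T_{r+1}=T_r$. The load exceeds the largest load of the $T_i$ by a bounded amount.
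\end{proof}

\section{Straightening triangulations}\label{Sec:Straight}

In this section and the next, unless stated otherwise, $M$ is closed, oriented and irreducible, and $\G(M)$ has at least three nodes. Also, $N$ is a closed oriented 3-manifold with a triangulation $\calT$.

Our assumption excludes Seifert and Sol manifolds. So the universal cover $\widetilde M$ is contractible, $G=\pi_1(M)$ is torsion-free, and $M$ is not finitely covered by a torus bundle. Call the lifts to $\widetilde M$ of the pieces \emph{chambers}, and the lifts of the JSJ tori \emph{walls}. They are the nodes and arcs of a tree, which is a single node if $M$ is hyperbolic. By Wilton and Zalesskii \cite[Lemma~2.4]{WZ}, the action of $G$ on this tree is 4-acylindrical: \emph{no nontrivial element fixes a path of length five}.

We identify each hyperbolic piece with its complete interior, compactified by adding $\bdy C\times\{\infty\}$ to each cusp $C$. The walls of a hyperbolic chamber correspond to the parabolic points of $\HH^3$. A geodesic running to such a point converges to a point of the wall. The closure of a geodesic triangle with an ideal vertex there meets the wall in a segment. We also fix a flat metric on each JSJ torus.

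Given a map $f\colon N\to M$ and a set $A$ of tetrahedra, let $K_A$ be the union of the triangles in $\bdy A$, and put $Z_A=f(K_A)$. The sum of the oriented tetrahedra of $A$ is a class in $H_3(N,K_A)$. For $p\notin Z_A$, its image in $H_3(M,M-p)=\ZZ$ is the \emph{local degree} $d_A(p)$. The function $d_A$ is locally constant on $M-Z_A$. It is additive for disjoint unions, and it equals $\deg f$ when $A$ contains all tetrahedra.

Let $v_3=1.0149\dots$ be the maximal volume of a geodesic tetrahedron in $\HH^3$.

\begin{proposition}\label{Prop:Straight}
Every map $N\to M$ is homotopic to a map $f$ with the following properties.
\begin{enumerate}
\item The image $E$ of the 1-skeleton is a finite union of compact arcs, which are geodesic in the interiors of the hyperbolic pieces.
\item Each triangle $t$ has a \emph{list} of at most seven Seifert pieces and nine JSJ tori. The image $f(t)$ lies in the union of $E$, the members of the list, and the closure of at most one immersed geodesic triangle in a hyperbolic piece. Any ideal vertex of this triangle lies at a torus on the list.
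\item For each tetrahedron $\Delta$, the function $d_{\{\Delta\}}$ vanishes on the interior of each Seifert piece that is not listed by a face of $\Delta$. On the hyperbolic pieces, it vanishes outside a set of volume at most $v_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde N\to N$ be the pullback of $\widetilde M\to M$. The group $G$ acts freely on its cells. Since $\widetilde M$ is contractible, any two equivariant maps $\widetilde N\to\widetilde M$ are equivariantly homotopic. It is therefore enough to construct one, which we also call $f$.

\emph{Vertices.} Map the vertices equivariantly into the interiors of chambers. For a vertex $x$ and a hyperbolic chamber $P$, define $\rho_P(x)\in\HH^3\cup\bdy\HH^3$ as follows. If $f(x)\in P$, it is $f(x)$. Otherwise it is the parabolic point of the wall of $P$ that separates $P$ from $f(x)$.

\emph{Edges.} The \emph{itinerary} of an edge $xy$ is the sequence $f(x),P_0,\dots,P_m,f(y)$, where $P_0,\dots,P_m$ is the path in the tree from the chamber of $f(x)$ to that of $f(y)$. If $P_i$ is hyperbolic, we cross it along the geodesic from $\rho_{P_i}(x)$ to $\rho_{P_i}(y)$.

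If $P_i$ is Seifert, its \emph{window} is the subsequence of terms at most three places from $P_i$, with $P_i$ marked, considered up to reversal. If $g\in G$ preserves a window, then $g^2$ fixes all its terms. So $g^2$ fixes a point of $\widetilde M$ or a path of length six in the tree. Thus $g^2=1$, and so $g=1$. We may therefore choose, equivariantly and depending only on the window, a smooth embedded arc in $P_i$ that joins the two neighbouring terms and has its interior in the interior of $P_i$. A neighbouring chamber is met at a point of the common wall, and the arc is constant if both neighbouring terms are the same point.

Join consecutive arcs by straight segments in the walls. This defines $f$ on edges, and (1) holds.

\emph{Triangles.} Let $t$ have corners $x,y,z$. Their chambers span a tripod in the tree, possibly with legs of length zero. Consider a chamber $P$ at distance $j\geq1$ from the centre, on the leg towards $x$. It is crossed by the sides $xy$ and $xz$ only. If $P$ is hyperbolic, then $\rho_P(y)=\rho_P(z)$, so both sides use the same geodesic. If $P$ is Seifert and $j\geq3$, then both sides have the same window, so they use the same arc. Consequently they use the same segment in every wall of the leg, except possibly the three nearest the centre.

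Let the list of $t$ come from the Seifert chambers of the tripod within distance two of the centre, and from the first three walls on each leg. Let $Z_t$ be the union of these chambers and walls with $f(\bdy t)$. If the centre $P$ is hyperbolic, add the closure of the geodesic triangle spanned by $\rho_P(x),\rho_P(y),\rho_P(z)$. Then $Z_t$ is assembled in the pattern of the tripod from contractible sets, glued along contractible sets. So it is simply connected, and we can extend $f$ over $t$ with image in $Z_t$. Doing this for one triangle in each orbit gives (2).

\emph{Tetrahedra.} Extend $f$ equivariantly over the tetrahedra, using $\pi_2(\widetilde M)=0$. Fix a lift of $\Delta$, and let $S\subset\widetilde M$ be the image of its boundary sphere. Away from the images of the faces, $d_{\{\Delta\}}(p)$ is the sum of the winding numbers of this sphere about the lifts of $p$. The winding number is locally constant off $S$ and zero outside a compact set. So it vanishes on any connected set that misses $S$ and is not contained in a compact set.

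If a Seifert piece is not listed by a face of $\Delta$, then $S$ meets the interior of each of its chambers in finitely many arcs, and the winding number vanishes on the rest of that interior. The interior of a hyperbolic chamber $P$ meets $S$ inside the convex hull of the four points $\rho_P(x)$, for $x$ a corner of $\Delta$. The winding number vanishes outside this hull, which has volume at most $v_3$. If the four points are distinct, then for any other hyperbolic chamber $P'$ at least three corners have the same image under $\rho_{P'}$. So at most one hull has positive volume. This proves (3).
\end{proof}

\section{No triangulation is much thinner than the geometric graph}\label{Sec:Lower}

In this section we transfer local degree from $M$ to $\G(M)$ and use it to search the graph. Let $f$ be as in Proposition~\ref{Prop:Straight}.

\begin{proposition}\label{Prop:Potential}
There is a universal constant $K$ with the following property. For each set $A$ of tetrahedra there are a set $X_A$ of at most $K(|\bdy A|+1)$ nodes of $\G(M)$, and an integer-valued function $u_A$ on the remaining nodes, such that:
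\begin{enumerate}
\item $u_A$ is constant on each component of $\G(M)-X_A$;
\item if $A=A'\sqcup A''$, then $u_A=u_{A'}+u_{A''}$ wherever all three are defined;
\item $u_A=\deg f$ if $A$ contains all tetrahedra, and $u_A=0$ if $A$ is a single tetrahedron.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=|\bdy A|$. Call a Seifert piece or JSJ torus \emph{listed} if it is on the list of a triangle of $\bdy A$. A geodesic triangle has area at most $\pi$, so the part of $Z_A$ in the interiors of the hyperbolic pieces has area at most $\pi k$. We will use repeatedly that $E$, being compact and at most one-dimensional, separates no connected open subset of $M$.

\emph{Step 1: the function $u_A$.}
Let $4\eta$ be the volume of a ball of radius $\eps$ in $\HH^3$. By the relative isoperimetric inequality in a ball, there is a universal $\delta>0$ with the following property. If $Z_A\cap B_v$ has area less than $\delta$, and $U$ is a union of components of $B_v-Z_A$, then $U$ or $B_v-U$ has volume less than $\eta$. It follows that a single component fills all of $B_v$ except for volume less than $\eta$. Otherwise all components would have volume less than $\eta$, and some union of them would have volume between $\eta$ and $2\eta$. We will decrease $\delta$ once more in Step~2.

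Put the following nodes into $X_A$:
\begin{itemize}
\item the nodes of listed Seifert pieces, and both ends of the arc of each listed torus;
\item each net node $v$ for which $Z_A\cap B_v$ has area at least $\delta$;
\item the node $v_C$, for each cusp $C$ in which $Z_A$ has area at least $\delta$.
\end{itemize}
The balls $B_v$ have bounded overlap and the cusps are disjoint, so there are $O(k)$ such nodes. At any other net node $v$, let $u_A(v)$ be the value of $d_A$ on the large component of $B_v-Z_A$. At any other Seifert node, let it be the constant value of $d_A$ on the interior of the piece minus $E$.

Three sets of volume less than $\eta$ cannot cover $B_v$, so (2) follows from the additivity of local degree. If $v,v'$ are adjacent in a net graph, then $B_v\cap B_{v'}$ contains a ball of volume $4\eta$. So the large components meet, and $u_A(v)=u_A(v')$ when both are defined.

\emph{Step 2: cusps.}
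Let $C$ be a cusp with $v_C\notin X_A$. Its torus is not listed. So for large $s'$, the set $Z_A$ meets $\bdy C\times[s',\infty)$ in finitely many vertical rays. On the rest of this region $d_A$ has a constant value, which we call $d_A(C)$. Say that $C$ \emph{jumps} if $d_A(C)\neq u_A(v_C)$. We claim that at most $3k/2$ cusps jump.

A reduced basis of the lattice of $\bdy C$ gives two foliations of $\bdy C$ by closed geodesics. Each leaf of one meets each leaf of the other exactly once. In the universal cover, distinct lifts of a leaf are at least $\mu\sqrt3/2$ apart. Foliate each level $\bdy C\times\{s\}$ in the same two ways.

The ball $B_{v_C}$ contains a ball $B'$ of radius $\eps$, centred at depth $2\eps$ in $C$. On $\bdy C\times[\eps,3\eps]$, which contains $B'$, the metric is uniformly bi-Lipschitz to the product metric $g+ds^2$. For either foliation, projection to the two-dimensional space of leaves is therefore uniformly Lipschitz, and the leaves meeting $Z_A$ form a set of area $O(\delta)$. Each leaf meets $B'$ in a set of length at most $4\eps$, because of the spacing of its lifts. So the points of $B'$ whose leaf meets $Z_A$ have volume $O(\delta)$. We choose $\delta$ so that this is less than $\eta$.

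Since $B'$ has volume $4\eta$, there is a set of positive volume of points $(p,s)\in B'$ such that $d_A(p,s)=u_A(v_C)$ and both leaves $\alpha\times\{s\}$ and $\beta\times\{s\}$ through $(p,s)$ miss $Z_A$. For almost all of these points, $\alpha\times\{s'\}$ and $\beta\times\{s'\}$ miss $Z_A$ as well. Fix such a point in each jumping cusp.

Let $U$ be the complement in $M$ of the four curves just described, taken over all $m$ jumping cusps. Then $Z_A\subset U$. In the $j$-th cusp, the open annuli $\alpha\times(s,s')$ and $\beta\times(s,s')$ are properly embedded in $U$, and are dual to classes $a_j,b_j\in H^1(U;\QQ)$. The product $a_j\smile b_j$ is dual to the arc $\{p\}\times(s,s')$. Let $z\in H_2(K_A)$ be the boundary of the sum of the tetrahedra of $A$. The intersection number of $f_*z$ with this arc is the change in local degree between its ends. Thus
\[
\langle f^*a_j\smile f^*b_j,\,z\rangle=\pm\bigl(d_A(C)-u_A(v_C)\bigr)\neq0 .
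\]
Classes from different cusps have zero product, as their annuli are disjoint. So the skew form $(a,b)\mapsto\langle a\smile b,z\rangle$ on $H^1(K_A;\QQ)$ has rank at least $2m$. But $K_A$ has at most $3k$ edges. Hence $2m\leq3k$, as claimed. Add $v_C$ to $X_A$ for each jumping cusp $C$.

\emph{Step 3: JSJ tori.}
Suppose that neither end of the arc of a JSJ torus lies in $X_A$. Then neither the torus nor an adjacent Seifert piece is listed. So a small product neighbourhood of the torus meets $Z_A$ only in $E$, and $d_A$ takes a single value on the rest of this neighbourhood. On a Seifert side, this is the value of $u_A$ at the node of the piece. On the side of a cusp $C$, it is $d_A(C)$, which equals $u_A(v_C)$ because $C$ does not jump. This completes the proof of (1).

The first part of (3) is immediate. If $A$ is a single tetrahedron, Proposition~\ref{Prop:Straight}(3) and the bounded overlap of the $B_v$ show that $u_A$ is nonzero at a bounded number of nodes. Add these to $X_A$.
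\end{proof}

\begin{theorem}\label{Thm:Lower}
Let $N\to M$ be a map of nonzero degree between any closed, connected, oriented 3-manifolds. Then $w(\G(M))\leq c\,w(N)$ with $c$ universal.
\end{theorem}

\begin{proof}
There is a degree one map from $M$ to each prime summand, so we may assume $M$ is prime. We may also assume $\G(M)$ has at least three nodes, and then $M$ is irreducible. Take a triangulation of $N$ that realises $w(N)$, straighten the map by Proposition~\ref{Prop:Straight}, and split the tetrahedra recursively by Lemma~\ref{Lem:Split}.

The cops maintain the following situation, for a set $A$ of the splitting: they occupy $X_A$, and $u_A\neq0$ at the robber's node. By Proposition~\ref{Prop:Potential}(1), the robber cannot change this value while $X_A$ stays occupied. They start with the set of all tetrahedra, for which $u_A=\deg f\neq0$.

If $A$ splits as $A'\sqcup A''$, they place further cops on $X_{A'}\cup X_{A''}$. Unless the robber is caught, he is now at a node where all three functions are defined and $u_{A'}+u_{A''}=u_A\neq0$. Say $u_{A'}\neq0$ there. The cops vacate all nodes outside $X_{A'}$ and continue with $A'$. The situation is impossible when $A$ is a single tetrahedron, so the robber is eventually caught. At most $3K(4w(N)+1)$ cops are used.

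In the case of pathwidth, one of the two parts, say $A''$, is a single tetrahedron. Then $u_{A''}=0$, so the cops always continue with $A'$ and never need to see the robber. Theorem~\ref{Thm:Search} gives the result in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The upper bound is Theorem~\ref{Thm:Upper}. For closed $M$, the lower bound is Theorem~\ref{Thm:Lower} applied to the identity.

Suppose $M$ has boundary, and let $DM$ be its double. Doubling a triangulation gives $w(DM)\leq2w(M)$, by Lemma~\ref{Lem:Model}. So it suffices to show that, for each prime summand $M'$ of $M$ that is not Seifert fibred, $\G(M')$ is a subgraph of a geometric graph of $DM$. If $M'$ is closed, it is a summand of $DM$. Otherwise $M'$ is irreducible with incompressible boundary, and $DM'$ is an irreducible summand of $DM$. The JSJ tori of $DM'$ are the two copies of those of $M'$, together with the components of $\bdy M'$ that lie on hyperbolic pieces. Each Seifert piece that meets $\bdy M'$ is replaced by its double. Using the same nets, we find $\G(M')$ inside $\G(DM')$.
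\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor:JSJ} and~\ref{Cor:Degree}]
Contracting each net graph in $\G(M)$ to a node gives $\J(M)$, so $w(\J(M))\leq w(\G(M))$ by Lemma~\ref{Lem:Model}. Deleting the $O(\vol(M))$ net nodes leaves a subgraph of $\J(M)$, and deleting a node lowers $w$ by at most one. So Corollary~\ref{Cor:JSJ} follows from Theorem~\ref{Thm:Main}. Corollary~\ref{Cor:Degree} follows from Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower}.
\end{proof}

\section{Treewidth can grow linearly with volume}\label{Sec:Volume}

In this section we return to closed hyperbolic manifolds, and show that treewidth takes every order of magnitude that the volume bound allows.

\begin{proof}[Proof of Theorem~\ref{Thm:Realise}]
Fundamental groups of closed hyperbolic 3-manifolds are residually finite, and they virtually surject onto non-abelian free groups~\cite{Agol}. So there is a closed hyperbolic $M_0$, with injectivity radius greater than $\mu$, whose group surjects onto the free group of rank five. By~\cite{Jaco}, it contains disjoint, connected, two-sided surfaces $S_1,\dots,S_5$ with connected complement. Cut along them to obtain a manifold $W$ with boundary components $S_i^\pm$.

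Colour the arcs of $\Gamma$ with five colours, so that arcs sharing a node have different colours. Take a copy $W_x$ of $W$ for each node $x$. Glue $S_i^+$ in $W_x$ to $S_i^-$ in $W_y$, where $xy$ is the arc of colour $i$ at $x$, or $y=x$ if there is no such arc. The result is a connected $n$-fold cover $M_\Gamma$ of $M_0$, equal to its own thick part.

Fix a triangulation of $M_0$ in which the $S_i$ are subcomplexes, and lift it. Assigning $\{x\}$ to each tetrahedron of $W_x$ gives $w(M_\Gamma)\leq c\,w(\Gamma)$, by Lemma~\ref{Lem:Model}.

Conversely, assign to $x$ the set $Y_x$ of nodes of $\G(M_\Gamma)$ within $\eps$ of $W_x$. It is connected because $W_x$ is, and adjacent nodes of $\Gamma$ have intersecting sets. A ball of radius $\eps$ meets a number of lifted tetrahedra bounded in terms of $M_0$ alone, so the same holds for the number of sets $Y_x$ containing a given node. Lemma~\ref{Lem:Model} gives $w(\Gamma)\leq c\,w(\G(M_\Gamma))$, and Theorem~\ref{Thm:Main} finishes the proof.
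\end{proof}

\begin{corollary}
For all integers $1\leq k\leq n$, there is a closed hyperbolic 3-manifold $M$ of volume $n\vol(M_0)$ with $c^{-1}k\leq\tw(M)+1\leq ck$, where $c$ is universal.
\end{corollary}

\begin{proof}
For bounded $k$, apply Theorem~\ref{Thm:Realise} to a path. Otherwise take a cubic expander with between $k/2$ and $k$ nodes. Its treewidth is comparable to $k$~\cite{GM}. Subdivide one arc until there are $n$ nodes, which does not change the treewidth, and apply Theorem~\ref{Thm:Realise}.
\end{proof}

We can also compare the two widths. A graph with $n\geq 2$ nodes has pathwidth $O((\tw+1)\log n)$, and complete binary trees have pathwidth comparable to $\log n$; see~\cite{Bodlaender}. So by Theorem~\ref{Thm:Main}, every closed hyperbolic 3-manifold satisfies
\[
\pw(M)\leq c\,(\tw(M)+1)\log(2+\vol(M)).
\]
By Theorem~\ref{Thm:Realise}, the logarithm is needed even when the treewidth is bounded.

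Finally, the method gives an explicit constant when the manifold expands globally. Let $h(M)$ be the Cheeger constant, the infimum of $\operatorname{area}(\bdy U)/\vol(U)$ over regions $U$ containing at most half the volume.

\begin{proposition}
If $M$ is a closed hyperbolic 3-manifold with $\vol(M)\geq2$, then
\[
\tw(M)+1\geq\frac{h(M)\vol(M)}{12\pi}.
\]
\end{proposition}

\begin{proof}
Suppose not. Take a triangulation of least treewidth, straighten the identity map, and apply Lemma~\ref{Lem:Split}. For each set $A$ of the splitting, $Z_A$ has area at most $4\pi(\tw(M)+1)<h(M)\vol(M)/3$. So no union of components of $M-Z_A$ contains between one third and two thirds of the volume. Hence one component contains more than two thirds. Let $m(A)$ be the value of $d_A$ on it. Any three such components meet, so $m$ is additive along the splitting. It vanishes on single tetrahedra, because $v_3<\frac23\vol(M)$. But it equals $1$ on the set of all tetrahedra, a contradiction.
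\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Bienstock} D.~Bienstock, \emph{On embedding graphs in trees}, J. Combin. Theory Ser. B \textbf{49} (1990), 103--136.

\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas, \emph{Quickly excluding a forest}, J. Combin. Theory Ser. B \textbf{52} (1991), 274--283.

\bibitem{Bodlaender} H.~L. Bodlaender, \emph{A partial $k$-arboretum of graphs with bounded treewidth}, Theoret. Comput. Sci. \textbf{209} (1998), 1--45.

\bibitem{BD} B.~A. Burton and R.~G. Downey, \emph{Courcelle's theorem for triangulations}, J. Combin. Theory Ser. A \textbf{146} (2017), 264--294.

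\bibitem{GM} M.~Grohe and D.~Marx, \emph{On tree width, bramble size, and expansion}, J. Combin. Theory Ser. B \textbf{99} (2009), 218--228.

\bibitem{GG} M.~Gromov and L.~Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

\bibitem{HM1} D.~Hoffoss and J.~Maher, \emph{Morse area and Scharlemann--Thompson width for hyperbolic 3-manifolds}, arXiv:1503.08521.

\bibitem{HM2} D.~Hoffoss and J.~Maher, \emph{Morse functions to graphs and topological complexity for hyperbolic 3-manifolds}, arXiv:1708.04140.

\bibitem{Huszar} K.~Husz\'ar, \emph{On the pathwidth of hyperbolic 3-manifolds}, arXiv:2105.11371.

\bibitem{HS19} K.~Husz\'ar and J.~Spreer, \emph{3-manifold triangulations with small treewidth}, SoCG 2019, LIPIcs, vol.~129; arXiv:1812.05528.

\bibitem{HS23} K.~Husz\'ar and J.~Spreer, \emph{On the width of complicated JSJ decompositions}, SoCG 2023, LIPIcs, vol.~258; arXiv:2303.06789.

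\bibitem{HSW} K.~Husz\'ar, J.~Spreer, and U.~Wagner, \emph{On the treewidth of triangulated 3-manifolds}, J. Comput. Geom. \textbf{10} (2019), no.~2, 70--98.

\bibitem{Jaco} W.~Jaco, \emph{Geometric realizations for free quotients}, J. Austral. Math. Soc. \textbf{14} (1972), 411--418.

\bibitem{JR} W.~Jaco and J.~H. Rubinstein, \emph{Layered-triangulations of 3-manifolds}, arXiv:math/0603601.

\bibitem{KR} T.~Kobayashi and Y.~Rieck, \emph{A linear bound on the tetrahedral number of manifolds of bounded volume (after J{\o}rgensen and Thurston)}, Contemp. Math., vol.~560, Amer. Math. Soc., 2011, pp.~27--42.

\bibitem{MP} C.~Maria and J.~S. Purcell, \emph{Treewidth, crushing and hyperbolic volume}, Algebr. Geom. Topol. \textbf{19} (2019), 2625--2652; arXiv:1805.02357.

\bibitem{MS} I.~L. Markov and Y.~Shi, \emph{Constant-degree graph expansions that preserve treewidth}, Algorithmica \textbf{59} (2011), 461--470.

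\bibitem{ST} P.~D. Seymour and R.~Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B \textbf{58} (1993), 22--33.

\bibitem{Sisto} A.~Sisto, \emph{3-manifold groups have unique asymptotic cones}, preprint, 2011.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{WZ} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata \textbf{147} (2010), 29--45.

\end{thebibliography}

\end{document}
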